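# All Facets of the Mixing Set with a Cardinality Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixing set with a knapsack constraint is the single-row relaxation of a chance constraint with finite support. For equally likely scenarios, the knapsack constraint is a cardinality constraint. The largest known family of inequalities for this case, due to Davarnia and Rahimian, contains over 90% of the facets of small benchmark instances, but not all of them. We determine every facet, for any number of scenarios, risk level and right-hand side. Our main contributions are: (i) a necessary and sufficient description of the facets by combinatorial patterns, each with a small linear system; (ii) a proof that these systems can encode every rational polytope, even when the right-hand sides are consecutive integers, so that exact separation is P-complete; (iii) an extended formulation of size $O(m\log m)$ for $m$ scenarios, which is optimal in the worst case; and (iv) for arbitrary probabilities, a closed-form family that completely describes the bilinear relaxation of Davarnia and Rahimian.

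## 1. Introduction

A chance constraint with a random right-hand side and finitely many scenarios is usually modeled with one binary variable per scenario. Each row of the constraint then gives a *mixing set with a knapsack constraint*. In sample average approximation the scenarios are equally likely, and the knapsack constraint is a cardinality constraint. In this paper, we study the convex hull of this set in the original space of variables.

Without the knapsack constraint, the hull is given by the star, or mixing, inequalities [3, 11]. Luedtke, Ahmed and Nemhauser [13] strengthened these inequalities and found facets with negative coefficients. Their family was enlarged in turn by Küçükyavuz [12], Abdi and Fukasawa [1], and Zhao, Huang and Zeng [16]. Most recently, Davarnia and Rahimian [6] derived a family from a bilinear reformulation. It contains all the earlier ones in the cardinality case, and it captures between 90.92% and 100% of the facets of their test instances, which have at most ten scenarios.

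The hull is also known implicitly. The valid inequalities form an explicit polyhedron with exponentially many constraints [1, 13]. In the cardinality case, there is a compact extended formulation [12], so separation is polynomial. Complete descriptions are also available if one keeps a variable for each product $x_1\cdots x_k$ [5, 8, 13]. These results do not say which inequalities remain as facets in the original space, or whether a longer list of formulas could contain them all.

We answer both questions in the cardinality case. First, we complete the family of [6] by a closed-form family, which also applies to arbitrary probabilities (Theorem 1). Second, we determine exactly which inequalities are facets (Theorem 2). Each facet is given by a combinatorial pattern and the unique solution of a linear system read off from that pattern. Triangular systems give a new explicit family of facets (Corollary 1). Third, we show that the linear systems cannot be avoided: the vertices of any rational polytope can be read from the facets through one face of the hull (Theorem 3). Fourth, we reduce the size of the extended formulation from $O(mp)$ to $O(m\log(p+1))$, where $p$ is the number of scenarios that may be violated (Theorem 4). It follows that exact separation needs only a linear-time selection and one linear program whose size depends on $p$ alone.

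Theorem 1 is a short step from the characterization of valid inequalities in [1, 13], and we regard Theorems 2 and 3 as the main results. Theorem 3 follows the universality theorems for other polytopes in [4, 7, 14]. Theorem 4 applies the sorting-network technique of Goemans [9] to the auxiliary variables of [13].

Section 2 gives the background. Section 3 treats arbitrary probabilities. Section 4 characterizes the facets, Section 5 proves universality, and Section 6 presents the compact formulation and the separation procedure. Section 7 concludes.

**Notation.** We write $[k]=\{1,\dots,k\}$ and $(j,k]=\{j+1,\dots,k\}$. For a vector $\psi$ and an index set $S$, we let $\psi(S)=\sum_{i\in S}\psi_i$ and $\psi_i^+=\max\{\psi_i,0\}$. The incidence vector of $S$ is $\chi^S$.

## 2. Background on the Mixing Set

### 2.1. The Set and Its Bilinear Relaxation

Let $h_1\ge\dots\ge h_m\ge0$ and $0<\pi_i\le\varepsilon<1=\sum_i\pi_i$. The mixing set with a knapsack constraint is
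$$\mathcal F_c=\{(z,x)\in\mathbb R_+\times\{0,1\}^m:\ z\ge h_i(1-x_i)\ \ \forall i\in[m],\ \ \pi^\top x\le\varepsilon\}.$$
Let $p=\max\{k:\pi([k])\le\varepsilon\}$, so that $1\le p<m$. Put $d_k=h_k-h_{k+1}$ for $k\in[p]$. The *cardinality case* is $\pi_i=1/m$ and $\varepsilon=p/m$. In this case we denote the convex hull by $\mathcal H$.

For $j\in[p+1]$, define
$$X_j=\{x\in[0,1]^m:\ x_1=\dots=x_{j-1}=1,\ x_j=0,\ \pi^\top x\le\varepsilon\},$$
$$\mathcal R=\operatorname{conv}\bigcup_{j=1}^{p+1}\{(z,x):\ z\ge h_j,\ x\in X_j\}.$$
The set $\mathcal R$ is the projected convex hull of the bilinear set in [6, Section 4.1]. Restricting each $X_j$ to its binary points gives $\operatorname{conv}(\mathcal F_c)$. In the cardinality case each $X_j$ is integral, so $\mathcal R=\mathcal H$.

All these sets are full-dimensional polyhedra whose only extreme ray is $(1,0)$. We call an inequality or a facet *vertical* if it does not involve $z$. Nonvertical inequalities are scaled so that $z$ has coefficient one. The vertical facets of $\mathcal H$ are among $0\le x\le\mathbf 1$ and $\mathbf 1^\top x\le p$.

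### 2.2. Existing Families of Valid Inequalities

The explicit families in [1, 6, 12, 13, 16] have the form
$$z+\sum_{t\in P}a_tx_t+\sum_{q\in Q}\phi_q(1-x_q)\ge\gamma,\qquad a,\phi\ge0,\quad \max P<\min Q.\tag{1}$$
In [6, Theorem 2], such an inequality is shown to be valid for $\mathcal R$ when an auxiliary system of multipliers is feasible. In [6, Theorem 3], a subfamily for the cardinality case is given by a recursion. The ordering condition in (1) already excludes facets of a benchmark instance.

**Example 1.** Take the cardinality case with $m=7$, $p=5$ and $h=(40,38,34,31,26,16,8)$, from [6, Table 2]. We show in Example 3 that
$$z+2x_1+4(1-x_3)+8x_4+7(3-x_5-x_6-x_7)\ge40\tag{2}$$
defines a facet. The coefficient of $x_3$ is negative and that of $x_4$ is positive, so (2) is not of the form (1). ∎

## 3. A Complete Family for Arbitrary Probabilities

In this section, we give a family that needs neither an ordering condition nor auxiliary multipliers. For $\phi\in\mathbb R_+^m$ and $j\in[p+1]$, let
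$$g_j=h_j+\min_{x\in X_j}\phi^\top(\mathbf 1-x),\qquad \hat g_j=\min\{g_1,\dots,g_j\}.$$
Linear programming duality gives the formula
$$g_j=h_j+\phi_j+\max_\theta\Big\{\sum_{i>j}\min\{\phi_i,\theta\pi_i\}-\theta\big(\varepsilon-\pi([j-1])\big)\Big\},$$
where $\theta$ ranges over $0$ and the ratios $\phi_i/\pi_i$. In the cardinality case, this maximum is the sum of the $m-p-1$ smallest of $\phi_{j+1},\dots,\phi_m$.

**Theorem 1.** *For every $\phi\in\mathbb R^m_+$ and all integers $1=t_1<\dots<t_{l+1}=p+1$, the inequality*
$$z+\sum_{\iota=1}^l(\hat g_{t_\iota}-\hat g_{t_{\iota+1}})x_{t_\iota}+\sum_{i=1}^m\phi_i(1-x_i)\ge\hat g_1\tag{3}$$
*is valid for $\mathcal R$. These inequalities include every nonvertical facet of $\mathcal R$, and together with $0\le x\le\mathbf 1$ they describe $\mathcal R$. The same statements hold for $\operatorname{conv}(\mathcal F_c)$ if the minimum defining $g_j$ is taken over the binary points of $X_j$.*

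*Proof.* The same argument proves both versions. Let $z\ge h_j$ and $x\in X_j$, and let $t_\iota$ be the first chosen integer that is at least $j$. The left side of (3) is at least $g_j+\hat g_1-\hat g_{t_\iota}\ge\hat g_1$. This proves validity.

Now write any nonvertical valid inequality as $z+a^\top x+\phi^\top(\mathbf 1-x)\ge\gamma$, where $a,\phi\ge0$ have disjoint supports. The minimum defining $g_j$ is attained at a point with $x_i=0$ whenever $i>j$ and $\phi_i=0$. Validity at this point gives $a([j-1])+g_j\ge\gamma$. Since $a\ge0$, it follows that $a([k])\ge\gamma-\hat g_{k+1}$ for $0\le k\le p$.

Fix $x^*\in[0,1]^m$. Put $w_0=1$, $w_{p+1}=0$, and $w_k=\min_{i\le k}x_i^*$ for $k\in[p]$. Then
$$a^\top x^*\ge\sum_{k=0}^pa([k])(w_k-w_{k+1})\ge\gamma-\hat g_1+\sum_{k=1}^p(\hat g_k-\hat g_{k+1})w_k.$$
Let $t_1,\dots,t_l$ be the indices in $[p]$ at which $x^*$ is smaller than all its earlier entries. The last sum then equals the first sum in (3) at $x^*$. Hence, at $x^*$, inequality (3) bounds $z$ at least as strongly as the given inequality.

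For a facet, take $x^*$ from a relative interior point. Then (3) is tight at that point, so it defines the facet. Finally, every point outside the polyhedron violates some nonvertical valid inequality, because a small multiple of $z\ge0$ can be added to a violated vertical one. If its $x$-part lies in $[0,1]^m$, the point therefore violates an inequality (3). ∎

In particular, (3) and the bounds imply every inequality of [6, Theorems 2 and 3], and they describe $\mathcal H$ exactly. The family is infinite, however. The next section identifies the members that are needed.

## 4. Facets of the Mixing Set with a Cardinality Constraint

From now on we consider the cardinality case. For $0\le k\le p$ and $S\subseteq(k,m]$ with $|S|\le p-k$, we call
$$v(k,S)=\big(h_{k+1},\chi^{[k]\cup S}\big)$$
a *basic point*. The basic points are feasible, and together with the ray $(1,0)$ they generate $\mathcal H$.

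### 4.1. A Normal Form

Let $\psi\in\mathbb R^m$ have at most $p-1$ positive entries. We associate with it the inequality
$$I(\psi):\qquad z\ge h_1+\psi^\top x-\sum_{i=1}^m\psi_i^+.$$
Let $0=\beta_1\le\dots\le\beta_p$ be the $p$ largest entries of $\psi^+$, and define
$$s_k=\sum_{i=1}^k(\beta_i-\psi_i-d_i),\qquad 0\le k\le p.\tag{4}$$
By substitution, the slack of $I(\psi)$ at $v(k,S)$ is
$$s_k+\big[\beta((k,p])-\psi(S)\big].\tag{5}$$
The bracket is nonnegative because $|S|\le p-k$.

We will also use the following counting fact. If $B\subseteq[p]$ is an interval and $C\subseteq[m]$ satisfies $|C|=|B|$ and $\min C\ge\min B$, then
$$|C\cap(k,m]|\ge|B\cap(k,p]|\qquad\text{for all }0\le k\le p.\tag{6}$$

**Proposition 1.** *(i) If $s\ge0$, then $I(\psi)$ is valid for $\mathcal H$.*

*(ii) Every nonvertical facet is defined by an inequality $I(\psi)$, where $\psi$ has at most $p-1$ positive entries and $s\ge0$. Moreover, for each $i$ with $\psi_i>0$, there is $k\in[p]$ with $k<i$, $s_k=0$ and $\beta_k\ge\psi_i$.*

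*Proof.* Part (i) follows from (5).

For (ii), let $z\ge\gamma+\psi^\top x$ define a facet, and let $Q=\{i:\psi_i>0\}$. The $x$-parts of its tight basic points affinely span $\mathbb R^m$. If $v(k,S)$ is tight, then $S$ maximizes $\psi(S)$ among the sets allowed for that $k$. We apply this to three kinds of tight points.

- Some tight point has fewer than $p$ ones. It has $x_i=1$ for all $i\in Q$, so $|Q|\le p-1$.
- Some tight point has $x_1=0$, and hence $k=0$. Thus $\gamma=h_1-\psi(Q)$, and the inequality is $I(\psi)$.
- For each $i\in Q$, some tight point $v(k,S)$ has $x_i=0$. Then $k<i$, $|S|=p-k$, and $\psi_j\ge\psi_i$ for all $j\in S$. So at least $p-k+1$ entries of $\psi$ are at least $\psi_i$. This gives $k\ge1$ and $\beta_k\ge\psi_i$.

For a positive value $\lambda$ taken by $\psi$, let $B=\{k:\beta_k=\lambda\}$ and $C=\{i:\psi_i=\lambda\}$. The third item gives $\min C>\min B$. Applying (6) to each such value, we find for every $k$ a set $S$ that makes the bracket in (5) zero. Validity therefore gives $s_k\ge0$. Also $s_k=0$ whenever some $v(k,S)$ is tight, which includes the index $k$ in the third item. ∎

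### 4.2. Patterns and the Facet Theorem

A pattern records where the coefficients sit, how they are ordered, and which numbers $s_k$ vanish.

**Definition 1.** A *pattern* consists of:

- an integer $r\in[p]$ and a partition of $(r,p]$ into intervals $B_1,\dots,B_L$, called *blocks* and listed from left to right (with $L=0$ if $r=p$);
- pairwise disjoint sets $P,Q_1,\dots,Q_L\subseteq[m]$ with $|Q_\ell|=|B_\ell|$;
- a set $T=\{0=k_0<k_1<\dots<k_\tau\}\subseteq\{0,\dots,p\}$, whose intervals $(k_{j-1},k_j]$ are called *windows*.

We require two conditions.

**(P1)** Every element of $P$ lies in a window, and no window contains two elements of $P$.

**(P2)** For each $\ell$, $\min Q_\ell>\min B_\ell$. If $|B_\ell|\ge2$, then some $k\in T$ satisfies $k,k+1\in B_\ell$ and $k<\min Q_\ell$.

A window is *free* if it contains no element of $P$. For a window $W$ and $\lambda\in\mathbb R^L$, put
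$$M_W(\lambda)=\sum_{\ell=1}^L\big(|W\cap B_\ell|-|W\cap Q_\ell|\big)\lambda_\ell.$$
The *system* of the pattern is
$$M_W(\lambda)=d(W)\qquad\text{for every free window }W.\tag{7}$$
A solution $\lambda$ determines a coefficient vector
$$\psi_i=\begin{cases}\lambda_\ell,& i\in Q_\ell,\\ M_W(\lambda)-d(W),& i\in P\text{ and }W\text{ is the window containing }i,\\ 0,&\text{otherwise.}\end{cases}\tag{8}$$

Set $\beta_k=\lambda_\ell$ for $k\in B_\ell$ and $\beta_k=0$ for $k\le r$, and define $s$ by (4). Equations (7) and (8) say precisely that $s_k=0$ for all $k\in T$. We call the solution *feasible* if
$$0\le\lambda_1\le\dots\le\lambda_L,\qquad\psi_t\le0\ \ (t\in P),\qquad s\ge0.$$
For a feasible solution, $\beta$ agrees with its definition in Section 4.1, so $I(\psi)$ is valid.

We next attach a set of basic points to a pattern. Let $Q=Q_1\cup\dots\cup Q_L$. A set $S\subseteq Q\cap(k,m]$ is *$k$-admissible* if $|S\cap Q_\ell|=|B_\ell\cap(k,p]|$ for all $\ell$. By (P2) and (6), such a set exists for every $0\le k\le p$. For $k=0$, it is $Q$. Define
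$$\mathcal X=\{v(k,S):\ k\in T,\ S\text{ is $k$-admissible}\}\ \cup\ \{v(0,Q\cup\{i\}):\ i\notin P\cup Q\}.$$

**Proposition 2.** *(i) A hyperplane $z=\gamma+\psi^\top x$ contains $\mathcal X$ if and only if $\gamma=h_1-\psi(Q)$ and $\psi$ is given by (8) for a solution of (7).*

*(ii) Suppose every block has at least two elements. For a hyperplane as in (i), the inequality $z\ge\gamma+\psi^\top x$ is valid if and only if the solution is feasible.*

*Proof.* Suppose that the hyperplane contains $\mathcal X$. The point $v(0,Q)$ gives $\gamma=h_1-\psi(Q)$. The points $v(0,Q\cup\{i\})$ give $\psi_i=0$ outside $P\cup Q$. If $|B_\ell|\ge2$, take $k$ from (P2). As $S$ ranges over the $k$-admissible sets, $S\cap Q_\ell$ ranges over all subsets of $Q_\ell$ of one fixed size between $1$ and $|Q_\ell|-1$, independently of the rest of $S$. Hence $\psi$ takes a constant value $\lambda_\ell$ on each $Q_\ell$.

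For any $(\gamma,\psi)$ with these three properties, the computation behind (5) gives
$$z-\gamma-\psi^\top x=s_k\quad\text{at }v(k,S),\text{ for every $k$ and every $k$-admissible }S.\tag{9}$$
Such a hyperplane thus contains $\mathcal X$ exactly when $s$ vanishes on $T$. This proves (i).

For (ii), we already know that feasibility implies validity. Conversely, assume validity. Equation (9) gives $s\ge0$. Adding $t\in P$ to the set in $v(0,Q)$ gives $\psi_t\le0$, and deleting an element of $Q_1$ gives $\lambda_1\ge0$. For $\ell<L$, take $k$ from (P2) for $B_\ell$. A $k$-admissible set contains $Q_{\ell+1}$ and misses some $i\in Q_\ell$, and $i>k$. Exchanging an element of $Q_{\ell+1}$ for $i$ gives $\lambda_\ell\le\lambda_{\ell+1}$. ∎

We can now describe all facets.

**Theorem 2.** *Let $1\le p<m$ and $h_1\ge\dots\ge h_m\ge0$. A nonvertical inequality defines a facet of $\mathcal H$ if and only if it is the inequality $I(\psi)$ given by (8) for a pattern whose system has exactly one solution, and this solution is feasible.*

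*Proof.* Suppose that a pattern has a unique solution, which is feasible. Then $I(\psi)$ is valid, and by Proposition 2 its hyperplane is the only nonvertical hyperplane containing $\mathcal X$. So $\mathcal X$ has affine dimension $m$, and $I(\psi)$ defines a facet.

Conversely, let $I(\psi)$ define a facet, as in Proposition 1. Put
$$P=\{i:\psi_i<0\},\quad Q=\{i:\psi_i>0\},\quad r=p-|Q|,\quad T=\{k:s_k=0\}.$$
For each positive value $\lambda$ of $\psi$, consider $B=\{k:\beta_k=\lambda\}$ and $C=\{i:\psi_i=\lambda\}$. By Proposition 1, each $i\in C$ exceeds an element of $T$ that is at least $\min B$. There are two cases.

- If $T$ meets $B\setminus\{\max B\}$, make $B$ a block with associated set $C$. Then (P2) holds with $k=\min(T\cap B)$.
- Otherwise, every element of $C$ exceeds $\max B$. Split $B$ into one-element blocks, and give each of them one element of $C$. Again (P2) holds.

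Consider a tight basic point $v(k,S)$. By (5), $k\in T$ and $\psi(S)=\beta((k,p])$. This value is the largest possible sum of at most $p-k$ entries of $\psi$. Hence $S\cap P=\emptyset$, and $|S\cap C|=|B\cap(k,p]|$ for every pair $(B,C)$. If $B$ was split, then $k<\min B$ or $k\ge\max B$, so $S$ contains all or none of $C$. Thus $S\cap Q$ is $k$-admissible.

Now let $\psi'$ be any vector that is constant on each $Q_\ell$ and zero outside $P\cup Q$. Form $\beta'$ from its values on the sets $Q_\ell$, form $s'$ by (4), and suppose that $s'$ vanishes on $T$. By (9) and the preceding paragraph, all tight basic points lie on the hyperplane
$$z=h_1-\psi'(Q)+\psi'^\top x.$$
They span a facet, so $\psi'=\psi$.

This uniqueness proves the remaining claims. An element of $P$ beyond $\max T$ would allow us to change its coefficient. Two elements of $P$ in one window would allow us to change their coefficients by opposite amounts. Hence (P1) holds. Since $s$ vanishes on $T$, the vector $\psi$ arises from a solution of (7), and this solution is feasible. A second solution would give a vector $\psi'\ne\psi$. ∎

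The proof constructs the pattern from $\psi$. Recognizing a facet therefore takes a sort and one rank computation with at most $p-1$ columns.

**Example 2.** Let $p=3$, $(h_1,\dots,h_4)=(20,18,14,11)$ and $n=m-3$. The patterns give the four star inequalities that contain $x_1$ and, for distinct $i,j>3$, the inequalities
$$\begin{array}{ll}
z+2x_1+4x_2+3(1-x_i)\ge20,& z+2x_1+4(2-x_i-x_j)\ge20,\\
z+6x_1+3(1-x_i)\ge20,& z+2x_1+x_2+3(2-x_i-x_j)\ge20,\\
z+2x_1+4(1-x_3)+7(1-x_i)\ge20,\quad& z+3x_1+3(2-x_i-x_j)\ge20.
\end{array}$$
There are thus $4+3n+3\binom n2$ nonvertical facets. For $m=5,6,7$, the totals are $13$, $22$ and $34$. This agrees with [6, Table 1], where the coverage of the earlier families is $84.62\%$, $72.73\%$ and $64.71\%$, that is, $11/13$, $16/22$ and $22/34$. ∎

### 4.3. Facets in Closed Form

The following procedure produces patterns with triangular systems and needs no feasibility check.

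**(S1)** Choose $r\in[p]$ and distinct indices $q_k\in(k,m]$ for $k\in(r,p]$.

**(S2)** Partition $[p]$ into intervals, each designated a *level segment* or a *star segment*. A level segment must be a single index greater than $r$. The first index of a star segment must not be one of the $q_k$.

**(S3)** Start with $\psi=0$ and $\beta_0=0$, and process the segments from left to right. Whenever $\beta_k$ is set for some $k>r$, also set $\psi_{q_k}=\beta_k$.

- On a level segment $\{k\}$, set $\beta_k=\max\{\beta_{k-1},\,d_k+\psi_k-s_{k-1}\}$.
- On a star segment with first index $t$, set $\beta_k=\beta_{t-1}$ throughout the segment. Then evaluate (4) with $\psi_t=0$, and reset $\psi_t$ to the minimum of $0$ and the values $s_k$ on the segment.

**Corollary 1.** *For all choices in (S1) and (S2), the resulting inequality $I(\psi)$ defines a facet of $\mathcal H$.*

*Proof.* Since $q_k>k$, no step changes the values $s_k$ of an earlier segment. Thus $s\ge0$. Moreover, $s_k=0$ whenever $\beta_k>\beta_{k-1}$, and $s$ vanishes somewhere on each star segment with $\psi_t<0$.

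Take as blocks the maximal intervals on which $\beta$ is constant and positive. Put $Q_\ell=\{q_k:k\in B_\ell\}$ and $P=\{t:\psi_t<0\}$. Let $T$ consist of $0$, the first index of each block, and one zero of $s$ from the segment of each $t\in P$.

Condition (P2) holds with $k=\min B_\ell$. The windows that end at some $\min B_\ell$ are free, and every other window contains exactly one element of $P$. The window ending at $\min B_\ell$ meets $B_\ell$ once. It misses $Q_\ell$, as well as $B_j$ and $Q_j$ for $j>\ell$. So (7) is triangular with unit diagonal. The computed values form a feasible solution, and Theorem 2 applies. ∎

If the star segments partition $[r]$, we recover the facets of Küçükyavuz [12]. A star segment placed after a level segment can interleave the signs.

**Example 3.** In Example 1, $d=(2,4,3,5,10)$. Choose $r=1$ and $(q_2,\dots,q_5)=(3,5,6,7)$, with star segments $\{1\}$ and $\{4,5\}$ and level segments $\{2\}$ and $\{3\}$. We obtain $\beta=(0,4,7,7,7)$ and $\psi=(-2,0,4,-8,7,7,7)$, which is (2). ∎

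## 5. Universality of the Facets

It is natural to ask whether a better choice of recursion would produce every facet. In this section, we show that the systems (7) are as general as arbitrary linear systems, even for $h_i=m-i$. Note that every rational polytope is affinely isomorphic to one of the form below, after scaling and adding slack variables.

**Theorem 3.** *Let $\Pi=\{u\in[0,1]^N:Au=b\}$, with $A$ and $b$ integral. There is a number $p_0$, polynomially bounded in the binary encoding length of $(A,b)$, with the following property. For all $p\ge p_0$ and $m\ge p+p_0$, the instance $h_i=m-i$ has a set $\mathcal X$ of basic points such that:*

*(i) the nonvertical valid inequalities that are tight on $\mathcal X$ form a polytope affinely isomorphic to $\Pi$;*

*(ii) the inequality corresponding to $u\in\Pi$ has $u_1,\ u_1+u_2,\ \dots,\ u_1+\dots+u_N$ among its coefficients $\psi_i$;*

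*(iii) if $\Pi\ne\emptyset$, then the facets of $\mathcal H$ containing $\mathcal X$ correspond exactly to the vertices of $\Pi$.*

*Proof.* We first normalize the equations and then encode each one by a free window.

*Step 1: small coefficients.* Suppose that all entries of $A$ and $b$ have absolute value less than $2^\rho$. Append a variable $u_0$ with the equation $u_0=1$, and write the system as $Au-bu_0=0$. Append variables for $u_j/2,\dots,u_j/2^\rho$, each tied to its predecessor by an equation of the form $u'=2u''$. Divide the original equations by $2^\rho$ and expand their coefficients in binary.

The new variables are affine functions of the old ones and lie in $[0,1]$. We list them after the old ones. We may therefore assume that $|A_{ij}|\le2$ and $b_i\in\{0,1\}$.

*Step 2: monotone coefficients.* Let $L=N+1$ and $\Omega=N(N+1)$. Append a variable $u_L$ and the equation
$$\sum_{j\le N}ju_j+\Omega u_L=\Omega.$$
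For $(u_1,\dots,u_N)\in[0,1]^N$, it determines a value $u_L\in[0,1]$. Add four times this equation to every other equation. Then $\Pi$ is isomorphic to
$$\Pi'=\Big\{u\in[0,1]^L:\ \sum_{j=1}^Lc_{ij}u_j=e_i\ \ (i\in[E])\Big\},$$
where $E$ is the number of equations and the data are integers with $0<c_{i1}\le\dots\le c_{iL}\le e_i$.

Put $c_{i0}=0$ and $c_{i,L+1}=e_i$. For $0\le\ell\le L$, define $\nu_{i\ell}=c_{i,\ell+1}-c_{i\ell}\ge0$ and $\lambda_\ell=u_1+\dots+u_\ell$. Then $\sum_{\ell=0}^L\nu_{i\ell}=e_i$, and equation $i$ becomes
$$\sum_{\ell=0}^L\nu_{i\ell}(\lambda_L-\lambda_\ell)=e_i.\tag{10}$$

*Step 3: the pattern.* Let $\sigma=\sum_ie_i$, $\omega=L\sigma+1$ and $p_0=L\omega+2$. Partition $[p]$ into consecutive windows
$$U_0,U_1,\dots,U_{L-1},V_1,\dots,V_E,$$
where $|U_\ell|=\omega$ for $\ell\ge1$ and $|V_i|=e_i$. The remaining window has $|U_0|\ge2$. Let $P$ consist of the first index of each $U_\ell$.

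Block $B_\ell$ begins at the last index of $U_{\ell-1}$, and $B_L$ ends at $p$. Thus $r=|U_0|-1$, $|B_\ell|=\omega$ for $\ell<L$, and $|B_L|=\sigma+1$. We fill the sets $Q_\ell$ as follows.

- For $1\le\ell<L$, put the last $\omega-\sigma$ indices of $U_\ell$ in $Q_\ell$.
- In each $V_i$, leave the first $\nu_{i0}$ indices unassigned. Put the next $\nu_{i1}$ in $Q_1$, the next $\nu_{i2}$ in $Q_2$, and so on up to $Q_L$.
- Complete each $Q_\ell$ to size $|B_\ell|$ with distinct indices greater than $p$.

The last step is possible because $\sum_i\nu_{i\ell}\le\sigma$ for each $\ell$, and at most $L\sigma+1\le m-p$ further indices are needed. Condition (P1) is clear. Condition (P2) holds with $k=\min B_\ell$, and every block has at least two elements. Let $\mathcal X$ be the point set of this pattern.

*Step 4: the feasible solutions.* We have $d_k=1$ for all $k$. The free windows are the $V_i$, so (7) is exactly (10). For a solution $\lambda$, put $\lambda_0=0$ and $u_\ell=\lambda_\ell-\lambda_{\ell-1}$. Let $-a_\ell$ be the value of $\psi$ at the first index of $U_\ell$. By (8),
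$$a_0=|U_0|-u_1,\qquad a_\ell=\omega-\sigma\lambda_\ell-u_{\ell+1}\quad(1\le\ell<L).$$
The successive values of $\beta_k-\psi_k$ are:

- on $U_0$: first $a_0$, then zeros, and finally $u_1$;
- on $U_\ell$ with $\ell\ge1$: first $\lambda_\ell+a_\ell$, then $\sigma-1$ copies of $\lambda_\ell$, then zeros, and finally $u_{\ell+1}$;
- on $V_i$: $\nu_{i\ell}$ copies of $\lambda_L-\lambda_\ell$, for $\ell=0,\dots,L$ in turn.

Since $s$ vanishes at the last index of $U_\ell$, it equals $1-u_{\ell+1}$ at the preceding index. So a feasible solution has $u\in[0,1]^L$, and hence $u\in\Pi'$.

Conversely, let $u\in\Pi'$. Then $\lambda$ is nonnegative and nondecreasing, and $\lambda_\ell\le\ell$ gives $a_\ell\ge0$. The listed values are nonincreasing on each $V_i$, and on each $U_\ell$ without its last index. On each of these ranges, together with the index just before it, $s$ is therefore concave and nonnegative at both ends. Thus $s\ge0$, and $\lambda$ is feasible.

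Proposition 2 now gives (i) and (ii). The nonvertical valid inequalities form a polyhedron whose vertices are the nonvertical facets. Those tight on $\mathcal X$ form a face of this polyhedron, so its vertices are the nonvertical facets containing $\mathcal X$. If $\Pi\ne\emptyset$, no vertical facet contains $\mathcal X$, since adding multiples of its inequality would make that face unbounded. This proves (iii). ∎

The recursions in [12] and in Corollary 1 give integral coefficients when $h$ is integral. By Theorem 3, in contrast, every rational number in $[0,1]$ occurs as a facet coefficient for $h_i=m-i$. The next result shows that the largest denominator is $2^{\Theta(p)}$.

**Corollary 2.** *If $h$ is integral, then the coefficients and the constant term of each nonvertical facet have a common denominator of at most $2^p$. If $h_i=m-i$, $p=4L+1$ and $m\ge6L+2$, then some facet has the coefficient $2-2^{1-L}$.*

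*Proof.* Choose $L$ independent equations of (7). The row of a window $W$ has $\ell_1$-norm at most $2|W|\le2^{|W|}$. The windows are disjoint, so the determinant has absolute value at most $2^p$. Cramer's rule and (8) give the first claim.

For the second, let $T$ consist of $0$ and the odd numbers in $[p]$. Take $P=\{1,4,8,\dots,4L\}$ and $B_\ell=\{4\ell-2,\dots,4\ell+1\}$. Put $4\ell+1$ in $Q_\ell$, and also $4\ell+3$ if $\ell<L$. Complete these sets with $2L+1$ indices greater than $p$. Condition (P2) holds with $k=4\ell-1$.

The system is $2\lambda_\ell-\lambda_{\ell-1}=2$, with $\lambda_0=0$. Its unique solution is $\lambda_\ell=2-2^{1-\ell}$. It is feasible because
$$\psi_1=-1,\qquad\psi_{4\ell}=\lambda_\ell-2<0,\qquad s_{4\ell-2}=\lambda_\ell-1\ge0,\qquad s_{4\ell}=1.$$
Theorem 2 completes the proof. ∎

**Corollary 3.** *Deciding whether a rational point lies in $\mathcal H$ is $\mathsf P$-complete under $\mathsf{NC}$ reductions, even if $h_i=m-i$ and $m=2p$.*

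*Proof.* The problem is in $\mathsf P$ by [12], or by Theorem 4 below. Deciding whether a polytope $\Pi$ as in Theorem 3 is empty is $\mathsf P$-complete, by the standard linear encoding of the circuit value problem [10]. Apply the construction with $p=p_0$ and $m=2p$.

For $k\in T$, consider the barycenter of the points $v(k,S)$ with $S$ $k$-admissible. It has $z=h_{k+1}$, $x_i=1$ for $i\le k$, and
$$x_i=\frac{|B_\ell\cap(k,p]|}{|Q_\ell\cap(k,m]|}\qquad\text{for }i\in Q_\ell\cap(k,m].$$
Its other coordinates are zero. Let $(z^*,x^*)$ be the average of these barycenters and the points $v(0,Q\cup\{i\})$ of $\mathcal X$. Let $\Delta$ be a common denominator of its coordinates. Both can be computed in $\mathsf{NC}$.

A valid inequality is tight at $(z^*,x^*)$ exactly when it is tight on $\mathcal X$. If $\Pi\ne\emptyset$, then $(z^*-2^{-p}/\Delta,\,x^*)$ violates such an inequality. If $\Pi=\emptyset$, every nonvertical facet has positive slack at $(z^*,x^*)$. By Corollary 2, this slack is at least $2^{-p}/\Delta$, so the lowered point lies in $\mathcal H$. ∎

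The separation routine in [6, Algorithm 1] covers a subfamily by sorting and solving polynomially many independent shortest-path problems on acyclic networks. Such computations lie in $\mathsf{NC}$. Unless $\mathsf{NC}=\mathsf P$, no routine of this kind separates all facets.

## 6. A Compact Formulation and Exact Separation

Corollary 3 shows that exact separation contains linear programming. In this section, we show that the linear program can be small.

A comparator replaces the values on two wires by their minimum and maximum. Sorting networks on $n$ wires with $O(n\log n)$ comparators exist [2]. Repeatedly sort the $p$ largest values found so far together with up to $p$ new ones. This gives a network with $O(m\log(p+1))$ comparators that leaves the $p$ largest inputs, in nondecreasing order, on its last $p$ wires.

Following [9], we introduce a variable for each wire segment. A comparator with inputs $y,y'$ and outputs $y^{\min},y^{\max}$ is modeled by
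$$y^{\min}+y^{\max}=y+y',\qquad y^{\max}\ge y,\qquad y^{\max}\ge y'.\tag{11}$$
Let $y^{\rm in},y^{\rm out}\in\mathbb R^m$ be the inputs and outputs of the network. With variables $w_1,\dots,w_p$, and with $w_i=0$ for $i>p$, we add
$$\begin{gathered}z\ge h_1-\sum_{k=1}^pd_kw_k,\qquad w_1\ge\dots\ge w_p\ge0,\qquad w\le x\le\mathbf 1,\\ x-w\le y^{\rm in},\qquad y^{\rm out}=(0,\dots,0,1-w_1,\dots,1-w_p).\end{gathered}\tag{12}$$

**Theorem 4.** *(i) The system (11)–(12) has $O(m\log(p+1))$ variables and constraints, and its projection onto $(z,x)$ is $\mathcal H$.*

*(ii) If $0<d_1<\dots<d_p$ and $\mu=\min\{p-1,m-p\}$, then every linear extended formulation of $\mathcal H$ has at least $\log_2(\mu!)$ inequalities. Hence the worst-case size is $\Theta(m\log m)$ when $p/m$ is bounded away from $0$ and $1$.*

*(iii) Let $0\le x^*\le\mathbf 1$ and $\mathbf 1^\top x^*\le p$. A most violated nonvertical valid inequality at $(z^*,x^*)$ can be found with $O(m)$ operations and one linear program with $O(p\log(p+1))$ variables and constraints. This program can be solved in strongly polynomial time.*

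*Proof.* (i) Given $v(k,S)$, take $w=\chi^{[k]}$. Let $y^{\rm in}$ be the incidence vector of a superset of $S$ of size $p-k$, and run the network. This satisfies (11) and (12). So the projection contains $\mathcal H$.

Conversely, consider a solution of (11)–(12). It has $0\le x\le\mathbf 1$ and $\mathbf 1^\top x\le\mathbf 1^\top w+\mathbf 1^\top y^{\rm out}=p$. Let $I(\psi)$ define a facet. Run the network on the input $\psi^+$, and use the value on each wire segment as a weight for its variable.

If a comparator has input weights $f\le f'$, then (11) gives $fy+f'y'\le fy^{\min}+f'y^{\max}$. So the weighted sum never decreases along the network. Since $0\le x-w\le y^{\rm in}$, we obtain
$$\psi^\top(x-w)\le(\psi^+)^\top y^{\rm in}\le\sum_{k=1}^p\beta_k(1-w_k).$$
The slack of $I(\psi)$ is therefore at least
$$\sum_{k=1}^p(\beta_k-\psi_k-d_k)w_k=\sum_{k=1}^ps_k(w_k-w_{k+1})\ge0,$$
by Proposition 1. Hence $(z,x)\in\mathcal H$.

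(ii) Apply Corollary 1 with $r=p-\mu$, the single star segment $[r]$, and all $q_k>p$. Then $\beta_k=d_k$ for $k>r$. These values are distinct, so permuting the $q_k$ gives $\mu!$ distinct facets. As observed in [9], a polyhedron defined by $n$ inequalities has at most $2^n$ nonempty faces, and distinct faces of a projection have distinct faces as preimages. Thus $n\ge\log_2(\mu!)$.

(iii) Suppose first that $m>2p$. Select the $p$ largest of $x^*_{p+1},\dots,x^*_m$ in linear time. The set of basic points is invariant under permutations of $(p,m]$, so we may assume that the selected indices form $(p,2p]$.

By Theorem 2, a nonvertical facet has at most $p-1$ nonzero coefficients on $(p,m]$, and all of them are positive. Moving them onto the largest entries of $x^*$ preserves validity and does not decrease the violation. Moreover, an inequality supported on $z,x_1,\dots,x_{2p}$ is valid for $\mathcal H$ exactly when it is valid for the instance with only the first $2p$ scenarios. We may therefore assume that $m\le2p$.

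Now minimize $h_1-\sum_kd_kw_k$ over the remaining constraints in (11)–(12), with $x=x^*$ on the right-hand side. By (i), the optimal value minus $z^*$ is the largest violation. An optimal dual solution gives a valid inequality attaining it. The constraint matrix has entries $0,\pm1$, so the strongly polynomial algorithm of Tardos [15] applies. ∎

## 7. Conclusion and Future Research

For equally likely scenarios, the facets of the single-row relaxation are exactly the inequalities given by patterns with a unique, feasible solution. Triangular patterns yield facets in closed form. General patterns encode all rational polytopes, which explains why explicit recursions have left some facets uncovered. The hull nevertheless has a formulation of size $O(m\log m)$.

For unequal probabilities, Theorem 1 is complete, but we have not determined which of its inequalities are facets. A full list for $\operatorname{conv}(\mathcal F_c)$ would include the facets of an arbitrary knapsack polytope, so the relaxation $\mathcal R$ is the natural next case. The exact extension complexity of $\mathcal H$ for $p=o(m)$ also remains open, as does the practical value of the new inequalities within branch-and-cut.
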